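\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{A counting proof for the spanning structure hierarchy\\
of 3-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A good even cactus is a connected graph whose blocks are edges or even
cycles, with no vertex in three blocks. If a graph $G$ has such a spanning
subgraph, then its prism $G \square K_2$ is hamiltonian. Answering a question
of \v{S}pacapan, Lo constructed infinitely many 3-connected planar graphs for
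which the converse fails. Lo also constructed infinitely many that have a
spanning good even cactus, but none of maximum degree at most three. We give
short, self-contained proofs of both theorems, for the same graphs. In each
case the cactus is excluded by counting its edges at one fixed set of ten
vertices.
\end{abstract}

\section{Introduction} \label{sec:intro}

Tutte proved that 4-connected planar graphs are hamiltonian~\cite{Tutte1956},
while 3-connected planar graphs need not be, even when they are
cubic~\cite{Tutte1946}. Weaker spanning structures do exist under
3-connectivity. Barnette~\cite{Barnette1966} found a \emph{3-tree}, that is, a
spanning tree of maximum degree at most three. Gao and Richter~\cite{Gao1994}
found a \emph{2-walk}, a spanning closed walk visiting no vertex more than
twice.

A graph $G$ is \emph{prism-hamiltonian} if its \emph{prism}, the Cartesian
product $G \square K_2$, has a Hamilton cycle. This property implies the
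existence of a 2-walk, and it was conjectured to hold for all 3-connected
planar graphs (see~\cite{Kaiser2007}). \v{S}pacapan~\cite{Spacapan2021}
disproved the conjecture. The usual certificate of prism-hamiltonicity is a
spanning good even cactus, often one of maximum degree at most three. These
properties form the following hierarchy.

\begin{center}
Hamilton path $\Rightarrow$ spanning good even cactus of maximum degree at
most three\\
$\Rightarrow$ spanning good even cactus $\Rightarrow$ hamiltonian prism
$\Rightarrow$ 2-walk $\Rightarrow$ 3-tree
\end{center}

\begin{problem}[\v{S}pacapan~\cite{Spacapan2021}]
Must a prism-hamiltonian 3-connected planar graph contain a spanning good even
cactus?
\end{problem}

Lo~\cite{Lo2022} showed that the answer is no. More precisely, each of the
second and third implications above has infinitely many 3-connected planar
counterexamples to its converse. The examples adapt \v{S}pacapan's
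construction: they consist of a chain of fragments and two further vertices
$s$ and $t$. Lo's proof deletes $s$ and $t$ from a hypothetical cactus and
sorts the resulting components into three kinds. For each kind it bounds the
number of other components that must be present, and it ends with an analysis
of the case of equality.

The purpose of this article is to prove Lo's two theorems
(Theorems~\ref{thm:C} and~\ref{thm:D}) without that classification. We enlarge
$\{s,t\}$ to a set $S$ of ten vertices and compare what the rest of the cactus
must send to $S$ with what $S$ can receive. The contradictions are
$32 \le 3 \cdot 10$ for the first theorem and $7 \cdot 6 \le 4 \cdot 10$ for
the second. The two existence statements are both derived from a single
cactus, with no distinction of parity cases.

The graphs are Lo's, and so are several local observations. The obstruction in
Lemma~\ref{lem:wing} is implicit in~\cite[Lemma~7]{Lo2022} and has a
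predecessor in~\cite{Spacapan2021}. The cactus in Lemma~\ref{lem:Q} is a
variant of one in~\cite{Lo2022}. Lo also observed that two paths starting at
the ends of the fragment $D$ below cannot cover it, whereas its prism can be
covered from the two ends. Our weights come from the standard view of a 2-walk
as an Eulerian multigraph, and the count is modelled on the toughness bound of
Jackson and Wormald~\cite{Jackson1990}. What is new is the choice of $S$ and
the reduction to the local estimates in Lemmas~\ref{lem:wing}
and~\ref{lem:six}. No result of the cited papers is assumed.

We now fix our terminology. A \emph{cactus} is a connected graph whose blocks
are edges (\emph{edge blocks}) or cycles. It is \emph{even} if all its cycles
are even, and \emph{good} if each vertex lies in at most two blocks. An edge
\emph{leaves} a vertex set $X$ if it has exactly one end in $X$. We sometimes
identify a subgraph with its vertex set. We write $V(K_2) = \{0,1\}$, and call
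the edge $(v,0)(v,1)$ of a prism the \emph{rung} at $v$.

\section{Results} \label{sec:results}

The construction uses three fragments (see Figure~\ref{fig:fragments}). A
\emph{wing} is a tree consisting of a path $v_1v_2v_3v_4v_5$ and one more edge
$v_3v_6$.

\begin{itemize}
\item The fragment $A$ consists of vertices $u_1,u_2,u_3$ and four disjoint
wings. Two of the wings have \emph{base} $u_1$ and two have base $u_3$. In
each wing, $v_1$ and $v_6$ are joined to the base, and $v_5$ and $v_6$ are
joined to $u_2$. Deleting the four vertices $v_6$ leaves two 12-cycles that
meet in $u_2$.
\item The fragment $C$ is any odd cycle with two distinct nonadjacent vertices
$l$ and $r$. Its \emph{arcs} are the two components of $C-l-r$.
\item The fragment $D$ is any union of two odd cycles that meet in a single
vertex $m$. It has a vertex $l$ on the first cycle and a vertex $r$ on the
second, neither of which is equal or adjacent to $m$. Its \emph{arcs} are the
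four components of $D-l-m-r$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  dot/.style={circle,fill,inner sep=1.3pt},
  every label/.style={font=\small}]
\foreach \a in {-1,1} \foreach \b in {-1,1} {
  \draw[very thick] (4*\a,0)--(3.6*\a,0.8*\b)--(2.9*\a,1.3*\b)--(2*\a,1.5*\b)
     --(1.1*\a,1.3*\b)--(0.4*\a,0.8*\b)--(0,0);
  \draw[very thick] (2*\a,1.5*\b)--(2*\a,0.45*\b);
  \draw (4*\a,0)--(2*\a,0.45*\b)--(0,0);
  \foreach \x/\y in {3.6/0.8,2.9/1.3,2/1.5,1.1/1.3,0.4/0.8,2/0.45}
    \node[dot] at (\x*\a,\y*\b) {};
}
\node[dot,label=left:$u_1$] at (-4,0) {};
\node[dot] at (0,0) {};
\node[font=\small] at (0,-0.85) {$u_2$};
\node[dot,label=right:$u_3$] at (4,0) {};
\foreach \x/\y/\k in {-3.9/1/1,-3.05/1.6/2,-2/1.8/3,-1/1.6/4,-0.25/1.1/5,-1.7/0.7/6}
  \node[font=\small] at (\x,\y) {$v_{\k}$};
\begin{scope}[xshift=6cm]
\draw (0,0)--(1,0.8)--(2,0)--(3,0.8)--(4,0)--(3.4,-0.8)--(2.6,-0.8)--(2,0)
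   --(1.4,-0.8)--(0.6,-0.8)--cycle;
\foreach \x/\y in {1/0.8,3/0.8,3.4/-0.8,2.6/-0.8,1.4/-0.8,0.6/-0.8}
  \node[dot] at (\x,\y) {};
\node[dot,label=left:$l$] at (0,0) {};
\node[dot,label=above:$m$] at (2,0) {};
\node[dot,label=right:$r$] at (4,0) {};
\end{scope}
\end{tikzpicture}
\caption{Left: the fragment $A$, with the cactus $K_A$ of Lemma~\ref{lem:Q}
drawn thick. Right: a smallest fragment $D$.}
\label{fig:fragments}
\end{figure}

Let $B$ be $C$ or $D$. Form a chain $A^1,B^1,A^2,\dots,B^7,A^8$ of copies of
$A$ and $B$ by setting $u_3^i = l^i$ and $r^i = u_1^{i+1}$ for $1 \le i \le 7$,
where a superscript names the copy. Without the vertices $v_6$, this is a
chain $F$ of cycles. Draw $F$ from left to right, with each $v_6$ inside its
12-cycle. Every cycle of $F$ then has an upper and a lower side, and these
sides make up two paths $U$ and $L$ from $u_1^1$ to $u_3^8$. To obtain
$G = G(B)$, add a vertex $s$ adjacent to all vertices of $U$ and a vertex $t$
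adjacent to all vertices of $L$.

\begin{lemma} \label{lem:3conn}
The graph $G(B)$ is planar and $3$-connected.
\end{lemma}
\begin{proof}
Placing $s$ above the chain and $t$ below it gives a plane drawing. Delete at
most two vertices. Each remaining $v_6$ keeps one of its three neighbours in
$F$, so it suffices to connect what remains of $F \cup \{s,t\}$. If $s$ and
$t$ both remain, then every vertex of $F$ is adjacent to one of them, and some
remaining $u_2^i$ is adjacent to both. If both are deleted, then $F$ is
intact. If only one remains, say $s$, then each cycle of $F$ loses at most one
vertex, so it stays connected and keeps a neighbour of $s$.
\end{proof}

\begin{theorem}[Lo~\cite{Lo2022}] \label{thm:C}
The graph $G(C)$ has a spanning good even cactus, but none of maximum degree
at most three.
\end{theorem}

\begin{theorem}[Lo~\cite{Lo2022}] \label{thm:D}
The graph $G(D)$ is prism-hamiltonian, but it has no spanning good even
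cactus.
\end{theorem}

Lo's fragments $C_n$ and $D_n$, for $n \ge 1$, are instances of $C$ and $D$ in
which every cycle has length $2n+3$. Thus these statements
contain~\cite[Theorems~5 and~6]{Lo2022}, and each gives infinitely many
3-connected planar graphs. Section~\ref{sec:pre} contains two lemmas common to
both theorems, and Sections~\ref{sec:C} and~\ref{sec:D} finish the proofs.

\subsection{Preliminaries} \label{sec:pre}

Here $B$ may be either $C$ or $D$. Put
\[
S := \{s,\ t,\ u_2^1,\dots,u_2^8\}.
\]
The graph $G$ contains 32 disjoint wings. Every edge leaving a wing goes to
its base or to $S$.

\begin{lemma} \label{lem:wing}
A spanning good even cactus $K$ of $G$ has an edge from every wing to $S$.
\end{lemma}
\begin{proof}
Suppose that $K$ has no edge from a wing $W$ to $S$. Then the base $u$ of $W$
separates $W$ from the rest of $K$. The only cycle of $G$ inside
$W \cup \{u\}$ is $uv_1v_2v_3v_6u$, which is odd. Hence every edge of $K$ with
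an end in $W$ is an edge block.

Since $K$ is connected, it has an edge from $u$ to a vertex outside $W$. Since
$K$ is good, it therefore has at most one edge from $u$ to $W$. So $W$ induces
a connected subgraph of $K$. As $W$ is a tree, all its edges belong to $K$.
Then $v_3$ lies in three edge blocks, a contradiction.
\end{proof}

The next lemma serves both existence statements. The \emph{interior} of $B^i$
is $B^i - l^i - r^i$.

\begin{lemma} \label{lem:Q}
The graph obtained from $G$ by deleting the interiors of $B^2$, $B^4$ and
$B^6$ has a spanning good even cactus $Q$ in which $l^i$ and $r^i$ lie in only
one block each, for $i = 2,4,6$.
\end{lemma}
\begin{proof}
For any $x,y \in \{s,t\}$, possibly equal, $B^i$ has a Hamilton path with one
end adjacent to $x$ and the other adjacent to $y$. Indeed, if $B = C$, delete
the upper or the lower edge at $l^i$, and recall that $l^i$ is adjacent to
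both $s$ and $t$. If $B = D$, delete from each of the two cycles its upper or
its lower edge at $m^i$. Traversing the copies of $B$ along such paths, we
obtain three cycles
\[
s\,B^1\,s, \qquad s\,B^3\,t\,B^5\,s, \qquad t\,B^7\,t.
\]
They are even because $B$ has odd order. They form a good even cactus whose
only cutvertices are $s$ and $t$.

The two 12-cycles of $A$ and the four edges $v_3v_6$ form a spanning good even
cactus $K_A$ of $A$, in which $u_1$ and $u_3$ lie in one block each. The
copies $A^1,\dots,A^8$ are disjoint, and each meets the three cycles above in
exactly one vertex, its $u_1$ or its $u_3$. Adding the eight copies of $K_A$
to the three cycles gives $Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}} \label{sec:C}

Let $B = C$ and take $Q$ from Lemma~\ref{lem:Q}. For $i = 2,4,6$, attach one
arc of $B^i$ to $l^i$ and the other to $r^i$, as pendant paths. The result is
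a spanning good even cactus of $G$.

By Lemma~\ref{lem:wing}, any spanning good even cactus of $G$ has at least 32
edges leaving $S$. As $|S| = 10$, it has a vertex of degree at least four.
\qed

\subsection{Proof of Theorem~\ref{thm:D}} \label{sec:D}

Let $B = D$. We begin with the Hamilton cycle in the prism, for which we need
two simple operations.

First, let $P$ be a path of even order and let $\gamma \in \{0,1\}$. The
\emph{zigzag} over $P$ is the Hamilton path of $P \square K_2$ that starts in
layer $\gamma$ over one end of $P$ and uses every rung. It changes layer an
even number of times, so it finishes in layer $\gamma$ over the other end.
Second, if two cycles share one edge and no vertices besides its ends, then
deleting that edge from their union leaves a single cycle. We call this
\emph{splicing}.

The following fact is known (see~\cite[Theorem~2.3 and its
proof]{Ellingham2020}), and we recall its short proof.

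\begin{proposition} \label{pro:prism}
The prism over a good even cactus has a Hamilton cycle using the rung at every
vertex that lies in only one block.
\end{proposition}
\begin{proof}
The prism over a single block has a Hamilton cycle using all rungs, obtained
by closing up a zigzag. Add the blocks one at a time, so that each new block
meets the earlier ones in a single vertex $v$. Only one earlier block contains
$v$, so the rung at $v$ is still present and we can splice along it.
\end{proof}

Apply Proposition~\ref{pro:prism} to the cactus $Q$ of Lemma~\ref{lem:Q}. We
get a cycle $H$ that contains the rungs at $l^i$ and $r^i$ for $i = 2,4,6$. It
covers all of $G \square K_2$ except the vertices over the interiors of these
three copies of $B$.

For each such $i$, the graph $B^i - m^i$ consists of two paths of even order,
whose ends are adjacent to $m^i$. Close a zigzag over the first path through
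$(m^i,0)$, and a zigzag over the second through $(m^i,1)$. This gives two
disjoint cycles that cover $B^i \square K_2$. One contains the rung at $l^i$
and the other contains the rung at $r^i$. Splicing all six cycles into $H$
along these rungs yields a Hamilton cycle of $G \square K_2$.

\medskip
Now suppose that $G$ has a spanning good even cactus $K$. Give an edge $e$ of
$G$ the weight $w(e) = 2$ if it is an edge block of $K$, the weight $1$ if it
lies on a cycle of $K$, and the weight $0$ if it is not in $K$. For
$X \subseteq V(G)$, let $w(X)$ be the total weight of the edges leaving $X$.
Each block of $K$ contributes an even amount to $w(X)$, and each block
containing a vertex $v$ contributes exactly $2$ to $w(\{v\})$. Hence
\begin{equation} \label{eq:w}
w(X) \text{ is even for every } X, \qquad
w(\{v\}) \le 4 \text{ for every } v.
\end{equation}

For $1 \le i \le 7$, let $R^i$ consist of the vertices of $B^i$ and of the
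four wings with base $l^i$ or $r^i$. These sets are disjoint from each other
and from $S$, and every edge leaving one of them ends in $S$.

\begin{lemma} \label{lem:six}
We have $w(R^i) \ge 6$ for every $i$.
\end{lemma}
\begin{proof}
We drop the superscript $i$. Suppose the claim fails, so that $w(R) \le 4$
by~\eqref{eq:w}. By Lemma~\ref{lem:wing}, exactly four edges of $K$ leave $R$,
one from each wing, and each has weight $1$. In particular, $K$ has no edge
from $B$ to $S$. Also, $w(W)$ is even for each of the four wings $W$, so $K$
joins each of them to its base.

Let $Z$ be either cycle of $B$. Take any edge $e$ on its upper side and any
edge $f$ on its lower side. Deleting $e$ and $f$ splits $G[R]$ into two
components, each containing two wings. If $X$ is one of these components, then
\[
w(X) = 2 + w(e) + w(f),
\]
so $w(e) \equiv w(f) \pmod 2$. Thus all edges of $Z$ have weights of the same
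parity. They cannot all have weight $1$, since $K$ has no odd cycle. Therefore
every edge of $K$ in $B$ is an edge block.

The vertex $l$ has an edge of $K$ to a wing, so it has at most one edge of $K$
in $B$. Hence one of the two arcs next to $l$, say $P$, is not joined to $l$
in $K$. Likewise, one of the two arcs next to $r$, say $P'$, is not joined to
$r$. As $K$ is connected, it joins both $P$ and $P'$ to $m$. These two edges
are blocks, so $m$ has no other edge in $K$. Then no edge of $K$ leaves
$P \cup P' \cup \{m\}$, a contradiction.
\end{proof}

Lemma~\ref{lem:six} and~\eqref{eq:w} now give
\[
42 \;\le\; \sum_{i=1}^{7} w(R^i) \;\le\; \sum_{v \in S} w(\{v\}) \;\le\; 40.
\]
This contradiction proves Theorem~\ref{thm:D}. \qed

\end{document}
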